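\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\UU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BG}{\mathrm BG}
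\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BAut}{\mathrm{BAut}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\title{Classical $G$-Structures from One Modality\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the moduli stack of torsion-free $G$-structures, and of $G$-structures that are flat to any given order, in homotopy type theory with one monadic modality and no further axioms. This is possible because the infinitesimal disks of finite order can be defined from the formal disk.

In the smooth model the construction yields the classical stack, for all manifolds, all orders and all higher groups acting through a Lie subgroup of $\GL_n$. We also compute Cherubini's stack of torsion-free $G$-jet-structures in this model. It differs from the classical stack in general, and we determine when the two agree.
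\end{abstract}

\tableofcontents

\section{Introduction}

We work in homotopy type theory \cite{UFP} with a fixed monadic modality $(\Im,\iota)$. This language can be interpreted in $\infty$-toposes \cite{Shu19}, where modalities correspond to stable factorization systems \cite[Appendix A]{RSS20}. In the intended models $\Im X$ is the de Rham stack of $X$. The fibers of $\iota:X\to\Im X$ are then the formal disks of $X$, which contain the infinitesimals of all orders.

Schreiber \cite{Sch15} asked for a type-theoretic construction of the moduli stack of torsion-free $G$-structures. In his proposal a $G$-structure is torsion-free if it is trivial on all \emph{first-order} disks. Since the modality only supplies formal disks, Cherubini \cite{Che24} used these instead and obtained a moduli stack of torsion-free \emph{$G$-jet-structures}. He left open whether this is the classical moduli stack.

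We show that it is not, and that the classical stack can nevertheless be constructed from the same data. The idea is to recover the order of an infinitesimal from maps of several variables. A point $y$ of a formal disk $D$ has order at most one if
\[
f(y,y)=0\quad\text{for every } f:D\times D\to D \text{ with } f(0,\_)=f(\_,0)=0 .
\]
This condition mentions neither a base ring nor an addition. With $k+1$ variables it defines the disk of order $k$. We use these disks to define a type $\cM^k_G(M)$ of $k$-flat $G$-structures on $M$ modulo automorphisms of $M$, for $1\le k\le\infty$.

Our main result, Theorem \ref{thm:main}, identifies $\cM^k_G(M)$ in the smooth model with the classical stack. The identification holds over all parameter spaces, including non-reduced ones. For example, $\cM^1_{\mathrm O(n)}(M)$ is the stack of all Riemannian metrics on $M$ modulo diffeomorphisms. By Theorem \ref{thm:jet}, the stack of \cite{Che24} for $\mathrm O(n)$ contains only the flat metrics.

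The definitions of formal disks, $V$-manifolds and $G$-structures in $\infty$-toposes are due to Schreiber \cite{Sch13,Sch15} and are developed further in \cite{KS17,SS20}. We take their type-theoretic form from \cite{Che24}, together with the idea of forming the moduli stack as a sum over $\BAut(M)$. Disks of finite order are defined by charts in \cite{KS17}, and first-order disks by means of a base ring with extra axioms in \cite{Mye22,CRMW25}. We know of no earlier definition from the modality alone. Testing a point against a reduced diagonal is familiar elsewhere, from the coradical filtration of a coalgebra and from the weak category of a space \cite{BH60}.

On the classical side, flatness of order $k$ and its obstructions go back to Guillemin \cite{Gui65}, and first-order flatness for models with torsion is explained in \cite{Lot01}. Section \ref{sec:coframes} and one direction of Proposition \ref{prop:tower} are versions of this theory with parameters. We prove them because we need non-reduced parameter spaces.

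\subsection*{Content}
\begin{itemize}
\item Disks of order $k$ are defined in \ref{def:order}. By \ref{thm:order} they are the usual ones whenever functions on formal disks are power series.
\item $G$-structures, $k$-flatness and the moduli stacks are defined in \ref{def:G} and \ref{def:flat}.
\item In \ref{thm:trivial} we characterize the homogeneous types whose trivial structures are flat. They include all higher groups, where \cite{Che24} treats $1$-groups.
\item The comparison with the classical stack is \ref{thm:main}.
\item In \ref{thm:jet} we compute the stack of \cite{Che24} for both natural ways of letting a linear group act on the formal disk. In each case we give a necessary and sufficient condition for it to be the classical stack.
\end{itemize}

\subsection*{Formalization}
The results have not been checked in a proof assistant. Apart from examples and remarks, Sections \ref{sec:hott}, \ref{sec:disks}, \ref{sec:order}, \ref{sec:G} and \ref{sec:trivial} are internal to type theory. The other sections concern the smooth model and use classical mathematics.

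\section{Modal homotopy type theory}\label{sec:hott}

\subsection{Terminology and notation}

We assume univalent universes and propositional truncation, and we mark truncated statements by the word ``merely''. The universe of pointed types is $\UU_*$. We write $|X|$ for the type underlying $X:\UU_*$, and $(X,y)$ for this type pointed by $y$. Pointed equivalences are denoted by $\simeq_*$. If $\cS$ is a family over $\UU_*$ and $\omega:X\simeq_*Y$, then $\omega_*:\cS(X)\simeq\cS(Y)$ is the transport and $\omega^*$ is its inverse.

A \emph{higher group} $G$ is the loop space of a given pointed connected type $\BG$. The component of $M$ in $\UU$ is $\BAut(M)$, and the component of $X$ in $\UU_*$ is $\BAut_*(X)$.

\subsection{Preliminaries from homotopy type theory}

A type $V$ is \emph{homogeneous} if it comes with a point $e$ and with translations $t_x:(V,e)\simeq_*(V,x)$ for all $x:V$. We need the following result of Cavallo; see \cite[Lemma 12]{Lju24} and, for a generalization, \cite{BCFR23}.

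\begin{lemma}\label{lem:cavallo}
Let $f,g$ be pointed maps from $X$ to $Y$, where $|Y|$ is homogeneous. An equality of the underlying maps yields an equality of $f$ and $g$ as pointed maps.
\end{lemma}

\subsection{Modalities}

We fix a modality $\Im$ with unit $\iota$, in the sense of \cite[Section 7.7]{UFP}. For $z:\Im M$ let
\[
F_M(z):\equiv\sum_{y:M}\iota(y)=z .
\]
This type is \emph{$\Im$-connected}, that is, $\Im F_M(z)$ is contractible. A map $\varphi:M'\to M$ comes with equalities $\eta_y:\iota(\varphi y)=\Im\varphi(\iota y)$ and hence with maps $\varphi_z:F_{M'}(z)\to F_M(\Im\varphi(z))$. It is \emph{formally étale} if all $\varphi_z$ are equivalences.

\section{A basis for differential geometry}

\subsection{Formal disks}\label{sec:disks}

The \emph{formal disk} at $x:M$ is $\DD_x:\equiv F_M(\iota x)$, pointed by $(x,\refl)$. We denote this base point by $x$ again. For $w\equiv(y,q):F_M(z)$, transport along $q$ is a pointed equivalence
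\[
c_w:\DD_y\simeq_*(F_M(z),w),
\]
which is the identity if $q\equiv\refl$. The \emph{differential} of $\varphi:M'\to M$ at $x$ is the pointed map
\[
d\varphi_x:\equiv c_{(\varphi x,\eta_x)}^{-1}\circ\varphi_{\iota x}:\DD_x\to\DD_{\varphi x}.
\]
It is an equivalence if $\varphi$ is formally étale. On pointed equivalences, $d$ is the action of the function $(M,x)\mapsto\DD_x$ on equalities, so it respects composition.

From now on $V$ is a homogeneous type and $D:\equiv\DD_e$. The differentials of the translations give the trivialization $\psi_x:D\simeq_*\DD_x$ of \cite[Section 3.1]{Che24}.

\subsection{Disks of finite order}\label{sec:order}

\begin{definition}\label{def:order}
Let $X$ be a pointed type and $k$ a natural number. A map $f:X^{k+1}\to D$ is \emph{multipointed} if $f(y_0,\dots,y_k)$ is merely equal to $e$ whenever one of the $y_i$ is the base point. The \emph{disk of order $k$} in $X$ is the subtype
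\[
X^{(k)}:\equiv\sum_{y:X}\ \prod_{f\text{ multipointed}}\|f(y,\dots,y)=e\| .
\]
We put $X^{(\infty)}:\equiv X$.
\end{definition}

\begin{lemma}
The subtype $X^{(k)}$ contains the base point and is contained in $X^{(k+1)}$. Every pointed map $g:X\to Y$ sends $X^{(k)}$ into $Y^{(k)}$.
\end{lemma}
\begin{proof}
The first claim is immediate. If $f$ is multipointed in $k+2$ variables, then $f(y_0,\dots,y_k,y_k)$ is multipointed in $k+1$ variables. If $f:Y^{k+1}\to D$ is multipointed, then so is $f(gy_0,\dots,gy_k)$.
\end{proof}

The next theorem justifies the name. Its hypothesis is not used in any of our definitions.

\begin{theorem}\label{thm:order}
Let $R$ be a commutative ring and $\cN$ its set of nilpotent elements. Assume that evaluation $R[[y_1,\dots,y_m]]\to(\cN^m\to R)$ is bijective for all $m$. If $D=(\cN^n,0)$ with $n\ge1$, then $D^{(k)}$ consists of the $y$ for which all products of $k+1$ coordinates of $y$ vanish.
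\end{theorem}
\begin{proof}
Let $f$ be multipointed. Each component of $f$ is a power series in $k+1$ blocks of $n$ variables, which becomes zero when one block is set to zero. By uniqueness of the series, every monomial that misses a block has coefficient zero. So each component of $f(y,\dots,y)$ is a finite sum of multiples of products of $k+1$ coordinates of $y$. It vanishes if these products do.

Conversely, for indices $i_0,\dots,i_k$ the map
\[
(y_0,\dots,y_k)\mapsto\big((y_0)_{i_0}\cdots(y_k)_{i_k},0,\dots,0\big)
\]
takes values in $\cN^n$ and is multipointed. Hence $y_{i_0}\cdots y_{i_k}=0$ for $y$ in $D^{(k)}$.
\end{proof}

There is no condition on the characteristic. The hypothesis follows from the duality axiom of synthetic algebraic geometry (see \cite{CRMW25}), because $\cN^m$ is the union of the spectra of the algebras $R[y]/(y)^{k+1}$.

\subsection{The smooth model}\label{sec:model}

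A \emph{stage} is a product $S=U\times\Spec W$ of an open set $U\subset\RR^m$ and the spectrum of a Weil algebra. Its ring of functions is $\cO(S)=C^\infty(U)\otimes W$ and its reduction is $S_\red=U$. Covers of $S$ are given by open covers of $U$. The \emph{smooth model} is the $\infty$-topos of sheaves on this site, with $(\Im X)(S)=X(S_\red)$. Its $0$-truncated part is the Cahiers topos; see \cite{Dub79,Sch13,KS17}.

Manifolds embed fully faithfully into this model. A map from a stage to a manifold factors through an open subset as soon as its reduction does. A truncated statement holds at a stage if and only if it has witnesses on the members of a cover.

Let $R$ be the ring represented by $\RR$. Then $\cN(S)$ is the kernel of $\cO(S)\to\cO(S_\red)$, which is a nilpotent ideal. So $\cN^m$ is the union of the stages $\Spec\RR[y]/(y)^{k+1}$, and the maps $S\times\cN^m\to R$ form the ring $\cO(S)[[y_1,\dots,y_m]]$. Thus Theorem \ref{thm:order} applies.

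In this model, let $V$ be a Lie group of dimension $n\ge1$ with its left translations, and fix a chart at $e$. Then
\[
D=D_\infty:=\cN^n,\qquad D^{(k)}=D_k:=\Spec\RR[y_1,\dots,y_n]/(y)^{k+1}.
\]
At a stage with ring $A$, the pointed automorphisms of $D_1$ form the group $\GL_n(A)$, so $\BAut_*(D^{(1)})=\mathrm B\GL_n$. The pointed automorphisms of $D_\infty$ are the \emph{coordinate changes}: the $\omega\in A[[y]]^n$ with $\omega(0)=0$ whose Jacobian matrix $J\omega$ is invertible.

Let $M$ be an $n$-manifold. The $S$-points of $\BAut(M)$ are the \emph{families} with fiber $M$, that is, the maps $E\to S$ which are isomorphic to $S\times M\to S$ locally on $S$. For reduced $S$ these are the smooth fiber bundles with fiber $M$. A family is covered by \emph{charts} $N=S'\times U$, where $S'$ is open in $S$ and $U$ is a coordinate domain in $M$. The projection $x:N\to U$ is the \emph{generic point} of the chart. A proposition holds for all points of the fibers if and only if it holds at the generic points of a cover by charts.

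In a chart we have $\DD_x=x+D_\infty$, and so $\DD_x^{(k)}=x+D_k$. A change of chart acts on $\DD_x^{(1)}$ by its Jacobian at $x$. Therefore
\begin{equation}\label{eq:frames}
x\mapsto\DD_x^{(1)}:E\to\mathrm B\GL_n\ \text{ classifies the bundle of frames of the fibers.}
\end{equation}

\subsection{Formal coframes}\label{sec:coframes}

Fix a Lie subgroup $H\subset\GL_n$, not necessarily closed, with Lie algebra $\fh$. Let $N$ be a stage, $A=\cO(N)$ and $\fm=(y)\subset A[[y]]$. A \emph{formal coframe} is a matrix $\vartheta\in\GL_n(A[[y]])$, which we also regard as the $\RR^n$-valued form $\vartheta\,dy$. Coordinate changes act by $\omega^*\vartheta=\vartheta(\omega)\,J\omega$.

For $0\le k\le\infty$ let $\cH_k$ be the group of matrices in $\GL_n(A[[y]])$ whose restriction to $N\times D_k$ factors through $H$. It is stable under substitution of coordinate changes. Using the exponential chart of $H$ we get
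\[
\cH_\infty=\exp(\fh\otimes\fm)\,H(N),
\]
and $\cH_k$ consists of the matrices congruent to an element of $\cH_\infty$ modulo $\fm^{k+1}$. In particular, if $c$ is homogeneous of degree $j\ge1$ and $\vartheta\equiv1+c$ modulo $\fm^{j+1}$, then $\vartheta\in\cH_j$ if and only if $c$ is $\fh$-valued. We define an equivalence relation by
\[
\vartheta_1\sim_k\vartheta_2\quad:\Longleftrightarrow\quad \omega^*\vartheta_1\in\cH_k\,\vartheta_2\ \text{ for some coordinate change }\omega .
\]

We will use the Magnus expansion \cite{Mag54} in the following form. Let $Z(t)\in\fh\otimes\fm$ be polynomial in $t$ modulo each power of $\fm$. Then the solutions of $\dot g=Zg$ and of $\dot g=gZ$ with $g(0)=1$ lie in $\exp(\fh\otimes\fm)$. Indeed, $\log g$ is an $\fm$-adically convergent sum of integrals of iterated brackets of values of $Z$.

The \emph{torsion} of $\vartheta$ is the alternating map
\[
T(\vartheta)(u,v)=(d\vartheta)_0\big(\vartheta(0)^{-1}u,\vartheta(0)^{-1}v\big).
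\]
It depends only on $\vartheta$ modulo $\fm^2$ and is invariant under coordinate changes. For a matrix $a$ that is linear in $y$, put $\delta a(u,v)=a(u)v-a(v)u$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
T((1+a)\vartheta)=T(\vartheta)+\delta\big(a\circ\vartheta(0)^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:first}
We have $\vartheta_1\sim_1\vartheta_2$ if and only if $T(h\vartheta_1)=T(\vartheta_2)$ for some $h\in\cH_1$.
\end{lemma}
\begin{proof}
It is enough to show that two formal coframes with the same torsion agree modulo $\fm^2$ after a coordinate change. After linear coordinate changes they are $1+a_1$ and $1+a_2$ modulo $\fm^2$, with $\delta a_1=\delta a_2$. For $b=a_2-a_1$, the expression $b(u)v$ is then symmetric in $u,v$. So $\omega=y+\frac12b(y)y$ has Jacobian $1+b$, and $\omega^*(1+a_1)\equiv1+a_2$.
\end{proof}

Let $P_j$ be the real vector space of $n\times n$ matrices of homogeneous polynomials of degree $j$. Let $I_j\subset P_j$ be spanned by the $\fh$-valued elements and by the Jacobians $JX$ of the homogeneous vector fields $X$ of degree $j+1$.

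\begin{lemma}\label{lem:higher}
Let $j\ge1$ and $\vartheta\equiv1+c$ modulo $\fm^{j+1}$, with $c\in P_j\otimes A$. Then $\vartheta\sim_j1$ if and only if $c\in I_j\otimes A$. In that case $h\,\omega^*\vartheta\equiv1$ modulo $\fm^{j+1}$, for some $h\in\cH_\infty$ with $h\equiv1$ modulo $\fm^j$ and some $\omega\equiv y$ modulo $\fm^{j+1}$.
\end{lemma}
\begin{proof}
If $c=a+JX$ with $a$ $\fh$-valued, take $h=\exp(-a)$ and $\omega=y-X$.

Conversely, suppose $\omega^*\vartheta\in\cH_j$. Since $\vartheta(\omega)\equiv1$ modulo $\fm^j$, this implies $J\omega\in\cH_{j-1}$. The coordinate changes $\beta$ with $J\beta\in\cH_\infty$ form a group $\Gamma$, and $\beta^*\cH_j=\cH_j$ for $\beta\in\Gamma$. So we may replace $\omega$ by $\omega\circ\beta^{-1}$ for any $\beta\in\Gamma$.

Taking $\beta=J\omega(0)\,y$, we achieve $\omega\equiv y$ modulo $\fm^2$. Now suppose $\omega\equiv y+X$ modulo $\fm^{i+1}$, where $X$ is homogeneous of degree $i$ and $2\le i\le j$. As $J\omega\in\cH_{i-1}$, the matrix $JX$ is $\fh$-valued. The Jacobian of the formal flow $\beta_t$ of $X$ solves $\dot g=(JX)(\beta_t)\,g$, so $\beta_1\in\Gamma$ by the Magnus expansion. Since $\beta_1\equiv y+X$, we get $\omega\circ\beta_1^{-1}\equiv y$ modulo $\fm^{i+1}$.

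After finitely many steps, $\omega\equiv y+X$ modulo $\fm^{j+2}$ with $X$ homogeneous of degree $j+1$. Then $\omega^*\vartheta\equiv1+c+JX$ modulo $\fm^{j+1}$. This lies in $\cH_j$, so $c+JX$ is $\fh$-valued.
\end{proof}

\section{Structures on $V$-manifolds}

\subsection{$G$-structures}\label{sec:G}

We return to an arbitrary modality and an arbitrary homogeneous type $V$. The definitions below make sense for every type $M$, and in particular for the $V$-manifolds of \cite{Che24}.

\begin{definition}
A \emph{notion of structure} is a family $\cS$ over $\UU_*$ with an element $s_0:\cS(D)$. The type of \emph{structures} on $M$ is
\[
\Str(M):\equiv\prod_{x:M}\cS(\DD_x).
\]
The \emph{trivial structure} on $V$ is $\xi(x):\equiv(\psi_x)_*s_0$. The \emph{pullback} of $\Theta:\Str(M)$ along a formally étale map $\varphi$ is $(\varphi^*\Theta)(x):\equiv(d\varphi_x)^*\Theta(\varphi x)$.
\end{definition}

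\begin{definition}\label{def:G}
\begin{enumerate}
\item For a pointed map $\chi:\BG\to\BAut_*(D^{(1)})$, a \emph{$G$-structure} is a structure for
\[
\cS_G(X):\equiv\sum_{b:\BG}\chi(b)\simeq_*X^{(1)} .
\]
\item For a pointed map $\chi:\BG\to\BAut(|D|)$, a \emph{$G$-jet-structure} is a structure for the family $X\mapsto\sum_{b:\BG}\chi(b)\simeq|X|$.
\end{enumerate}
In both cases $s_0$ is given by the base point of $\BG$ and the pointing of $\chi$.
\end{definition}

Part (b) is the definition of \cite[Section 4.3]{Che24}, written pointwise.

For $z:\Im M$ and $w\equiv(y,q):F_M(z)$, we put
\[
\Theta|_z(w):\equiv(c_w)_*\Theta(y):\cS(F_M(z),w),
\]
and we write $\Theta|_x$ for $\Theta|_{\iota x}$. Since $\DD_x$ is $\Im$-connected, its formal disk at $w$ is $(\DD_x,w)$. Under this identification the differential of $\DD_x\to M$ at $w$ is $c_w^{-1}$. So $\Theta|_x$ is the restriction of $\Theta$ to $\DD_x$ in the sense of \cite{Che24}.

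An equivalence $\omega:X\simeq Y$ gives pointed equivalences $\omega_y:(X,y)\simeq_*(Y,\omega y)$. For $\sigma:\prod_{y:Y}\cS(Y,y)$ we put $(\omega^*\sigma)(y):\equiv\omega_y^*\sigma(\omega y)$. Induction on $q$ shows
\begin{equation}\label{eq:recenter}
c_w^*(\Theta|_z)=\Theta|_y\qquad\text{for }w\equiv(y,q):F_M(z).
\end{equation}

\begin{definition}\label{def:flat}
Let $1\le k\le\infty$. A structure $\Theta$ is \emph{$k$-flat at $x:M$} if there merely is an $\omega:D\simeq_*\DD_x$ with
\[
\prod_{y:D^{(k)}}(\omega^*\Theta|_x)(y)=\xi|_e(y).
\]
It is \emph{$k$-flat} if this holds for all $x$. A $G$-structure is \emph{torsion-free} if it is $1$-flat. The \emph{moduli stack of $k$-flat $G$-structures} on $M$ is
\[
\cM^k_G(M):\equiv\sum_{M':\BAut(M)}\ \sum_{\Theta:\prod_{x:M'}\cS_G(\DD_x)}(\Theta\text{ is $k$-flat}).
\]
\end{definition}

\begin{lemma}\label{lem:etale}
Let $\varphi:M'\to M$ be formally étale. Then $\varphi^*\Theta$ is $k$-flat at $x$ if and only if $\Theta$ is $k$-flat at $\varphi x$.
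\end{lemma}
\begin{proof}
We have $(\varphi^*\Theta)|_z=\varphi_z^*(\Theta|_{\Im\varphi(z)})$ for all $z:\Im M'$. To check this at $(y,q)$ we may assume $q\equiv\refl$, and then it is the definition of $d\varphi_y$. With \eqref{eq:recenter} we obtain $(\varphi^*\Theta)|_x=(d\varphi_x)^*(\Theta|_{\varphi x})$. So composition with $d\varphi_x$ matches the witnesses for the two conditions.
\end{proof}

In particular, flatness on a $V$-manifold can be tested on a formally étale cover, such as an atlas of an orbifold.

\begin{definition}[\cite{Che24}]\label{def:jet}
A $G$-jet-structure $\Theta$ is \emph{torsion-free} if for all $x$ there merely is an unpointed equivalence $\omega:|D|\simeq|\DD_x|$ with $\omega^*\Theta|_x=\xi|_e$. We write $\cJ_\chi(M)$ for the sum over $M':\BAut(M)$ of the types of torsion-free $G$-jet-structures on $M'$.
\end{definition}

\begin{remark}
The displayed formula in \cite{Che24} ranges over the canonical trivializing cover, and thus over \emph{all} $\omega$. The proof of the last theorem there uses just one trivializing cover, and we follow that proof. On an inhabited type, asking for all $\omega$ only adds the condition, independent of $\Theta$, that every automorphism of $|D|$ merely preserves $\xi|_e$. This already fails for $V=\RR$, $G=1$ and $y\mapsto2y$.
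\end{remark}

\subsection{The trivial structure}\label{sec:trivial}

For $x:V$ and $w\equiv(v,q):\DD_x$, let $\lambda_w:\equiv c_w\circ\psi_v:D\simeq_*(\DD_x,w)$. Then $\xi|_x(w)=(\lambda_w)_*s_0$, and $\lambda_x=\psi_x$ at the base point. For $z:D$ we put
\[
w\cdot z:\equiv\lambda_w(\psi_e^{-1}z):\DD_x .
\]

\begin{theorem}\label{thm:trivial}
The following are equivalent.
\begin{enumerate}
\item For every notion of structure, the trivial structure on $V$ is $\infty$-flat.
\item The trivial $1$-jet-structure on $V$ is $\infty$-flat.
\item For all $x:V$ we merely have $\prod_{y,z:D}(x\cdot y)\cdot z=x\cdot(y\cdot z)$.
\end{enumerate}
They hold if $t_{t_x(y)}=t_x\circ t_y$ as unpointed maps for all $x,y:V$. In particular they hold for every higher group.
\end{theorem}
\begin{proof}
(b) is a special case of (a). A witness for (b) at $x$ is a pointed $\omega$ with $\lambda_{\omega y}=\omega\circ\lambda_y$ as unpointed maps, for all $y:D$. The case $y\equiv e$ gives $\psi_x=\omega\circ\psi_e$, that is, $\omega(z)=x\cdot z$. Substituting this and evaluating at $\psi_e^{-1}z$ gives (c).

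Assume (c) and put $\omega:\equiv\psi_x\circ\psi_e^{-1}$. The pointed maps $\lambda_{\omega y}$ and $\omega_y\circ\lambda_y$ have equal underlying maps. Their codomain $\DD_x$ is homogeneous, with translations $\lambda_w\circ\psi_x^{-1}$. By Lemma \ref{lem:cavallo} they are equal as pointed maps, for every $y$. Transporting $s_0$ along them gives $\omega^*\xi|_x=\xi|_e$, which is (a).

Finally, assume $t_{t_x(y)}=t_x\circ t_y$. By Lemma \ref{lem:cavallo} this also holds for the pointed maps $(V,e)\to(V,t_xy)$. Taking differentials gives $\psi_{t_xy}=d(t_x)_y\circ\psi_y$, so $t_x^*\xi=\xi$. The identity shows that $\xi$ is $\infty$-flat at $e$. By Lemma \ref{lem:etale} it is then $\infty$-flat at $t_xe=x$.
\end{proof}

\begin{example}
Homogeneity alone is not enough. In the smooth model, let $V$ be the sphere of unit octonions with its left multiplications. For imaginary $u,v$ and $\eps_1^2=\eps_2^2=0$, put $y=1+\eps_1u$ and $z=1+\eps_2v$. The two sides of (c) differ by $\eps_1\eps_2((xu)v-x(uv))$, which is non-zero for suitable $x,u,v$.
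\end{example}

\begin{corollary}\label{cor:pointed}
If $V$ satisfies the conditions of Theorem \ref{thm:trivial}, then a $G$-jet-structure is torsion-free if and only if it is $\infty$-flat.
\end{corollary}
\begin{proof}
An $\infty$-flat structure is clearly torsion-free. Conversely, let $\omega$ be unpointed with $\omega^*\Theta|_x=\xi|_e$, and write $w\equiv(v,q)$ for $\omega^{-1}(x)$. There merely is an $\alpha:D\simeq_*\DD_v$ with $\alpha^*\xi|_v=\xi|_e$. By \eqref{eq:recenter}, the pointed equivalence $\omega\circ c_w\circ\alpha$ pulls $\Theta|_x$ back to $\xi|_e$.
\end{proof}

\subsection{Comparison with classical $G$-structures}

From now on we work in the smooth model, with $V$ and $M$ as in Section \ref{sec:model}. The chart at $e$ identifies the Lie algebra of $V$ with $\RR^n$. Let $\mu$ be the Taylor series at $e$ of the left Maurer--Cartan form. Then $\mu(0)=1$ and $T(\mu)=-[\ ,\ ]$. For $V=\RR^n$ we have $\mu=1$.

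Let $\rho:G\to\GL_n$ be a homomorphism from a higher group, and assume that its image is a Lie subgroup $H$. This holds for every Lie group $G$, with $H=G/\ker\rho$. It also holds for higher extensions of Lie groups, such as the String group.

\begin{lemma}\label{lem:lift}
For $0\le k\le\infty$, every map $h:N\times D_k\to H$ lifts to $G$ locally on $N$.
\end{lemma}
\begin{proof}
Since $G\to H$ is surjective and $H$ is a manifold, $H$ is covered by open sets over which $G\to H$ has a section. Their preimages under the restriction of $h$ to $N_\red\times\{0\}$ cover $N$. Over each preimage, $h$ factors through the corresponding open set.
\end{proof}

A \emph{classical $G$-structure} on a family $E\to S$ is a principal $G$-bundle $P\to E$ with an isomorphism from $P\times_G\GL_n$ to the bundle of frames of the fibers. A section of $P$ over a chart $N$ gives an \emph{adapted coframe} $\theta:N\to\GL_n$, which we also regard as an $\RR^n$-valued form along the fibers. Two adapted coframes differ by a map to $H$. By Lemma \ref{lem:lift}, $h\theta$ is locally adapted for every $h:N\to H$. An \emph{$H$-connection} is a linear connection along the fibers whose connection forms in adapted coframes are $\fh$-valued.

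Let $\hat\theta(y)=\theta(x+y)$ be the Taylor series of $\theta$ at the generic point. The structure has \emph{contact of order $k$ with $V$} if $E$ is covered by charts with adapted coframes such that $\hat\theta\sim_k\mu$.

\begin{theorem}\label{thm:main}
Let $1\le k\le\infty$. Naturally in $S$, the $S$-points of $\cM^k_G(M)$ are the families $E\to S$ with fiber $M$, equipped with a classical $G$-structure that has contact of order $k$ with $V$. Moreover:
\begin{enumerate}
\item Contact of order $1$ holds if and only if there are, locally, an adapted coframe $\theta$ and an $\fh$-valued $1$-form $\alpha$ along the fibers with
\begin{equation}\label{eq:structure}
d\theta+\tfrac12[\theta,\theta]+\alpha\wedge\theta=0 .
\end{equation}
For $V=\RR^n$ this holds if and only if there is a torsion-free $H$-connection. So in this case $\cM^1_G(M)$ is the classical moduli stack of torsion-free $G$-structures.
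\item Let $V=\RR^n$. Contact of order $\infty$ is equivalent to contact of all finite orders. If $S$ is reduced, contact of order $k$ holds if and only if every point of every fiber is the origin of a chart of that fiber in which some adapted coframe has the same $k$-jet at the origin as $dy$.
\end{enumerate}
\end{theorem}
\begin{proof}
An $S$-point of $\BAut(M)$ is a family $E\to S$. By Definition \ref{def:G}, a $G$-structure $\Theta$ on it is a lift of $x\mapsto\DD_x^{(1)}$ along $\BG\to\mathrm B\GL_n$. By \eqref{eq:frames} and the classification of principal bundles by maps to $\BG$ \cite{NSS15}, such lifts are the classical $G$-structures. This identification is natural in $E\to S$. Flatness is a proposition, so it remains to find out when it holds.

For $\theta:X^{(1)}\simeq_*D^{(1)}$ let $[\theta]:\equiv(\ast,\theta^{-1}):\cS_G(X)$. The description of equality in a dependent sum gives
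\begin{equation}\label{eq:paths}
([\theta_1]=[\theta_2])\ \simeq\ \sum_{g:G}\theta_2=\rho(g)\,\theta_1 .
\end{equation}
On a chart $N$ with an adapted coframe $\theta$, we have $\Theta=[\theta]$. The formal disk $x+D_\infty$ at the generic point stays inside the chart, so $\Theta|_x=[\hat\theta]$. The trivial structure is defined by left translations, so $\xi|_e=[\mu]$. A coordinate change $\omega$ sends $y+d$ to $\omega(y)+J\omega(y)d$ for $d$ in $D_1$. Hence $\omega^*[\hat\theta]=[\omega^*\hat\theta]$.

By \eqref{eq:paths}, a witness of $k$-flatness at $x$ is therefore a coordinate change $\omega$ together with a map $g:N\times D_k\to G$ such that $\mu=\rho(g)\,\omega^*\hat\theta$ on $N\times D_k$. By Lemma \ref{lem:lift}, witnesses exist locally on $N$ if and only if $\hat\theta\sim_k\mu$ locally on $N$. This proves the first statement.

(a) Note that $T(\hat\theta)$ is the structure function of $\theta$, that is, $d\theta=T(\hat\theta)(\theta,\theta)$. Suppose \eqref{eq:structure} holds, and let $a(y)=\alpha_x(y)$. Then \eqref{eq:leibniz} gives $T((1+a)\hat\theta)=-[\ ,\ ]=T(\mu)$. So $\hat\theta\sim_1\mu$ by Lemma \ref{lem:first}.

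Conversely, if $\hat\theta\sim_1\mu$, then $T((1+a)h_0\hat\theta)=-[\ ,\ ]$ for some $h_0:N\to H$ and some linear $\fh$-valued $a$. The coframe $\theta_1=h_0\theta$ is locally adapted. Its Taylor series is $h_0(x+y)\hat\theta$, which is congruent to $(1+b)h_0\hat\theta$ modulo $\fm^2$ for some linear $\fh$-valued $b$. By \eqref{eq:leibniz},
\[
T(\hat\theta_1)+[\ ,\ ]=\delta a_1\quad\text{for some }a_1\in\Hom(\RR^n,\fh)\otimes\cO(N).
\]
This is \eqref{eq:structure} for $\theta_1$ and $\alpha=-a_1\circ\theta_1$.

For $V=\RR^n$, equation \eqref{eq:structure} says that $\alpha$ is the form of a local torsion-free $H$-connection. Such connections can be glued with a partition of unity. To get one on $E$, lift one from $E_\red$ chart by chart and divide by the sum.

(b) Assume either that $k=\infty$ and contact of all finite orders holds, or that $S$ is reduced and the pointwise condition holds. Fix a chart $N$ with an adapted coframe, and let $A=\cO(N)$. We construct, over all of $N$, elements $h_j\in\cH_\infty$ and coordinate changes $\omega_j$ with
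\[
\vartheta_j:=h_j\,\omega_j^*\hat\theta\equiv1\mod\fm^j .
\]
Start with $h_1=1$ and $\omega_1=\theta(x)^{-1}y$. Given $\vartheta_j$ with $j\le k$, write $\vartheta_j\equiv1+c$ modulo $\fm^{j+1}$. The class of $c$ in $(P_j/I_j)\otimes A$ is a tuple of functions on $N$. By Lemma \ref{lem:higher}, it vanishes locally on $N$ under the first assumption, and at every point of the reduced stage $N$ under the second. In both cases it is zero, and the same lemma yields $\vartheta_{j+1}$.

For finite $k$ this shows $\hat\theta\sim_k1$. For $k=\infty$, the $h_j$ and $\omega_j$ converge $\fm$-adically, and their limits show $\hat\theta\sim_\infty1$.

Conversely, contact of order $\infty$ clearly implies contact of all finite orders. Contact of order $k$ implies the pointwise condition: evaluate $\omega$ and $h$ at a point and realize the resulting series by smooth maps, using Borel's lemma.
\end{proof}

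The pointwise condition in (b) is uniform $k$-flatness as in \cite{Gui65}. For $\mathrm O(n)$, $\mathrm{Sp}(2d,\RR)$ and $\mathrm U(d)$ with $V=\RR^n$, part (a) gives the stacks of Riemannian, symplectic and Kähler structures.

For the rest of the article let $V=\RR^n$. Put
\[
I_k^+=\{c\in P_{k+1}\mid\partial_ic\in I_k\text{ for all }i\}.
\]
Since $\partial_iI_{j+1}\subset I_j$ for all $j\ge0$, we have $I_{k+1}\subset I_k^+$. The quotient plays the role of the Spencer cohomology group in \cite{Gui65}.

\begin{proposition}\label{prop:tower}
Let $1\le k<\infty$. The inclusion $\cM^{k+1}_G(M)\to\cM^k_G(M)$ is an equivalence for all $M$ if and only if $I_k^+=I_{k+1}$.
\end{proposition}
\begin{proof}
Suppose $I_k^+=I_{k+1}$, and take a $k$-flat structure. On a small chart $N$ with ring $A$, we find $\vartheta=h\,\omega^*\hat\theta\equiv1+c$ modulo $\fm^{k+2}$, where $h\in\cH_\infty$ and $c\in P_{k+1}\otimes A$. Pass to the stage with ring $A[\eps]$, where $\eps^2=0$. The formal coframe $\vartheta(\eps e_i+y)$ is $\sim_\infty$-equivalent to the Taylor series of $\theta$ at the point $x+\omega(\eps e_i)$. Flatness at that point gives $\vartheta(\eps e_i+y)\sim_k1$. But
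\[
\vartheta(\eps e_i+y)\equiv1+\eps\,\partial_ic\mod\fm^{k+1},
\]
so $\partial_ic\in I_k\otimes A$ by Lemma \ref{lem:higher}. Hence $c\in I_{k+1}\otimes A$, and the structure is $(k+1)$-flat.

Conversely, let $c\in I_k^+\setminus I_{k+1}$. Take $M=\RR^n$, $S=\Spec\RR[\eps]$ and the trivial bundle $P$ with coframe $\theta=(1+\eps c(x))\,dx$. For $j\le k$, the part of $c(x+y)$ of degree $j$ in $y$ lies in $I_j\otimes C^\infty(\RR^n)$. So $c(x+y)\equiv a+JX$ modulo $\fm^{k+1}$, with $a$ $\fh$-valued and $X(0)=0$. Then $(y-\eps X)^*\hat\theta\equiv\exp(\eps a)$ modulo $\fm^{k+1}$, and the structure is $k$-flat. At $x=0$ we have $\hat\theta=1+\eps c$, so by Lemma \ref{lem:higher} it is not $(k+1)$-flat.
\end{proof}

\subsection{$G$-jet-structures}

There are two natural ways to obtain a notion of jet-structure from $\rho:G\to\GL_n$. One is to let $G$ act linearly on the formal disk, which gives $\chi_{\mathrm{lin}}:\BG\to\BAut(|D|)$. The other is to pass to the group $\tilde G=\Aut_*(D)\times_{\GL_n}G$ of all formal automorphisms with linear part in $G$. Its delooping and its action are
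\[
\mathrm B\tilde G:\equiv\sum_{X:\BAut_*(D)}\cS_G(X),\qquad\chi_{\mathrm{all}}(X,s):\equiv|X| .
\]
This type is connected because $\Aut_*(D)\to\GL_n$ has a section.

Let $\fh^{(1)}$ be the kernel of $\delta$ on $\Hom(\RR^n,\fh)$. Let $K(\fh)$ be the space of $r\in\Hom(\Lambda^2\RR^n,\fh)$ with $r(u,v)w+r(v,w)u+r(w,u)v=0$.

\begin{theorem}\label{thm:jet}
\begin{enumerate}
\item The $S$-points of $\cJ_{\chi_{\mathrm{lin}}}(M)$ are the families with a classical $G$-structure and a \emph{flat} torsion-free $H$-connection. The forgetful map to $\cM^1_G(M)$ is an equivalence for all $M$ if and only if $\fh^{(1)}=0$ and $K(\fh)=0$.
\item We have $\cJ_{\chi_{\mathrm{all}}}(M)\simeq\cM^\infty_G(M)$. The inclusion into $\cM^1_G(M)$ is an equivalence for all $M$ if and only if $I_k^+=I_{k+1}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:pointed}, torsion-free means $\infty$-flat for jet-structures.

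(a) The types $\chi_{\mathrm{lin}}(b)$ are pointed, since $\GL_n$ fixes $0$. Call a jet-structure \emph{pointed} if its equivalences $\chi_{\mathrm{lin}}(b)\simeq\DD_x$ preserve base points. This is a proposition, because the disks are sets. It is invariant under transport and true for $\xi$, so it is true for every torsion-free jet-structure.

Restricting a pointed jet-structure to first-order disks gives a $G$-structure. The remaining datum is a formal exponential map, as in formal geometry \cite{GK71}. This is a family of pointed equivalences $\exp_x$ from the formal disk at $0$ in the tangent space at $x$ to $\DD_x$, with linear part the identity. In a chart,
\[
\exp_x(v)=x+v-\tfrac12\Gamma_x(v,v)+\cdots,
\]
and $\Gamma$ transforms as the Christoffel symbols of a torsion-free connection $\nabla$. In the other direction, a torsion-free connection $\nabla$ has a formal exponential map $\exp^\nabla$, given by the power series solutions of the geodesic equation, and its quadratic term recovers $\nabla$. Both constructions commute with formal coordinate changes.

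Locally the jet-structure is represented by $z\mapsto\exp_x(\theta(x)^{-1}z)$, while $\xi|_e$ is represented at $y$ by $z\mapsto y+z$. As in the proof of Theorem \ref{thm:main}, it is $\infty$-flat at the generic point if and only if there is, locally, a coordinate change $\omega$ with
\begin{equation}\label{eq:affine}
\omega^*\hat\theta\in\cH_\infty\qquad\text{and}\qquad(\omega^*\exp)_y(v)=y+v .
\end{equation}

If \eqref{eq:affine} holds, then $\omega^*\nabla$ is the trivial connection. Its form in the coframe $h=\omega^*\hat\theta$ is $-dh\,h^{-1}$, which is $\fh$-valued. Evaluating at $y=0$, we see that $\nabla$ is a flat $H$-connection and that $\exp=\exp^\nabla$ at the generic point, hence everywhere.

Conversely, let $\nabla$ be a flat torsion-free $H$-connection, and let $\hat\alpha$ be the Taylor series of its form. By flatness, $dg=g\hat\alpha$ has a formal solution with $g(0)=1$. Applying the Magnus expansion to $t\mapsto g(ty)$ shows $g\in\cH_\infty$. The coframe $g\hat\theta$ is parallel, and it is closed because $\nabla$ is torsion-free. So $g\hat\theta=d\phi$ for a coordinate change $\phi$, and $\omega=\phi^{-1}$ satisfies \eqref{eq:affine} for $\exp^\nabla$. This proves the description of the $S$-points.

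The fiber of the forgetful map over a torsion-free $G$-structure is thus the set of its flat torsion-free $H$-connections. Two torsion-free $H$-connections differ by a tensor with values in $\fh^{(1)}$. By the first Bianchi identity, their curvatures take values in $K(\fh)$. If both spaces vanish, every fiber is therefore a point.

For the converse, take $M=\RR^n$, $S=\Spec\RR[\eps]$ and $P$ trivial. If $0\ne a\in\fh^{(1)}$, then $\alpha=0$ and $\alpha=\eps\,a(dx)$ are two flat torsion-free connections for $\theta=dx$. If $\fh^{(1)}=0$ and $0\ne r\in K(\fh)$, let $\beta=\frac12r(x,dx)$. Then $d\beta=r$, and $\beta\wedge dx$ is closed by the Bianchi identity. Choose $\phi$ with $d\phi=-\beta\wedge dx$. The structure with coframe $dx+\eps\phi$ has the unique torsion-free $H$-connection $\eps\beta$, whose curvature is $\eps r\ne0$. In both cases we have found a fiber that is not a point.

(b) Let $Y$ be merely equal to $|D|$. Since $D$ is homogeneous, every $(Y,y')$ is merely equal to $D$ as a pointed type. So univalence gives
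\[
\Big(\sum_{b:\mathrm B\tilde G}\chi_{\mathrm{all}}(b)\simeq Y\Big)\ \simeq\ \sum_{y':Y}\cS_G(Y,y').
\]
As $Y$ is a set, $\cS_G(Y,y)$ is the subtype of the right-hand side where $y'=y$. The trivial jet-structure lies in this subtype and is the trivial $G$-structure. Hence the $\infty$-flat $\tilde G$-jet-structures lie in it too, and they are exactly the $\infty$-flat $G$-structures. The criterion now follows from Proposition \ref{prop:tower} and Theorem \ref{thm:main}(b).
\end{proof}

\begin{example}
Let $M=S^2$. A flat connection would trivialize its tangent bundle, so $\cJ_{\chi_{\mathrm{lin}}}(S^2)$ is empty for every $G$. An $\infty$-flat metric has vanishing curvature, so $\cJ_{\chi_{\mathrm{all}}}(S^2)$ is empty for $G=\mathrm O(2)$ as well. In contrast, $\cM^1_{\mathrm O(2)}(S^2)$ contains every Riemannian metric.
\end{example}

\begin{remark}
No other choice of $G$ and $\chi$ recovers Riemannian geometry on all spaces to which the construction of \cite{Che24} applies. One such space is $|D|$ itself. It is $\Im$-connected, so it is its own formal disk at every point. By Definition \ref{def:jet}, any two elements of $\cJ_\chi(|D|)$ are then merely equal. For $n\ge2$, on the other hand, the restrictions of a flat and of a round metric to a formal disk are elements of $\cM^1_{\mathrm O(n)}(|D|)$, by Lemma \ref{lem:etale}. They are distinguished by their curvature.
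\end{remark}

\subsection*{Conclusion}

One modality is enough to define first-order disks, and with them the classical moduli stack of torsion-free $G$-structures. The order of the disks on which triviality is tested cannot be changed freely: passing from first-order disks to formal disks turns Riemannian metrics into flat ones.

Our comparison allows higher structure groups, but it takes $V$ to be a Lie group. If $D$ is not a set, Definition \ref{def:order} still makes sense, but it only selects a subtype, and we do not claim that this is the right notion of order for such $D$. We have not treated supermanifolds, where first-order flatness expresses torsion constraints of supergravity \cite{Lot01}. Whether an $\infty$-flat structure is locally isomorphic to the trivial one is an analytic question, which is also outside the scope of this article.

\begin{thebibliography}{CRMW25}
\bibitem[BCFR23]{BCFR23} U. Buchholtz, J. D. Christensen, J. G. Taxerås Flaten, E. Rijke. \emph{Central H-spaces and banded types}. arXiv:2301.02636.
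\bibitem[BH60]{BH60} I. Berstein, P. J. Hilton. \emph{Category and generalized Hopf invariants}. Illinois J. Math. 4 (1960), 437--451.
\bibitem[Che24]{Che24} F. Cherubini. \emph{Synthetic $G$-jet-structures in modal homotopy type theory}. Math. Structures Comput. Sci. 34 (2024), 834--868. arXiv:1806.05966.
\bibitem[CRMW25]{CRMW25} F. Cherubini, M. Ritter, H. Moeneclaey, D. Wärn. \emph{Differential geometry of synthetic schemes}. arXiv:2504.08495.
\bibitem[Dub79]{Dub79} E. Dubuc. \emph{Sur les modèles de la géométrie différentielle synthétique}. Cahiers Topologie Géom. Différentielle 20 (1979), 231--279.
\bibitem[GK71]{GK71} I. M. Gelfand, D. A. Kazhdan. \emph{Some problems of differential geometry and the calculation of cohomologies of Lie algebras of vector fields}. Soviet Math. Dokl. 12 (1971), 1367--1370.
\bibitem[Gui65]{Gui65} V. Guillemin. \emph{The integrability problem for $G$-structures}. Trans. Amer. Math. Soc. 116 (1965), 544--560.
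\bibitem[KS17]{KS17} I. Khavkine, U. Schreiber. \emph{Synthetic geometry of differential equations: I. Jets and comonad structure}. arXiv:1701.06238.
\bibitem[Lju24]{Lju24} A. Ljungström. \emph{Symmetric monoidal smash products in homotopy type theory}. arXiv:2402.03523.
\bibitem[Lot01]{Lot01} J. Lott. \emph{The geometry of supergravity torsion constraints}. arXiv:math/0108125.
\bibitem[Mag54]{Mag54} W. Magnus. \emph{On the exponential solution of differential equations for a linear operator}. Comm. Pure Appl. Math. 7 (1954), 649--673.
\bibitem[Mye22]{Mye22} D. J. Myers. \emph{Orbifolds as microlinear types in synthetic differential cohesive homotopy type theory}. arXiv:2205.15887.
\bibitem[NSS15]{NSS15} T. Nikolaus, U. Schreiber, D. Stevenson. \emph{Principal $\infty$-bundles: general theory}. J. Homotopy Relat. Struct. 10 (2015), 749--801.
\bibitem[RSS20]{RSS20} E. Rijke, M. Shulman, B. Spitters. \emph{Modalities in homotopy type theory}. Log. Methods Comput. Sci. 16 (2020), no. 1.
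\bibitem[Sch13]{Sch13} U. Schreiber. \emph{Differential cohomology in a cohesive $\infty$-topos}. arXiv:1310.7930.
\bibitem[Sch15]{Sch15} U. Schreiber. \emph{Some thoughts on the future of modal homotopy type theory}. Talk at the meeting of the German Mathematical Society, Hamburg, 2015.
\bibitem[Shu19]{Shu19} M. Shulman. \emph{All $(\infty,1)$-toposes have strict univalent universes}. arXiv:1904.07004.
\bibitem[SS20]{SS20} H. Sati, U. Schreiber. \emph{Proper orbifold cohomology}. arXiv:2008.01101.
\bibitem[UFP13]{UFP} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
\end{thebibliography}

\end{document}
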